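\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\kh}{\mathcal{H}}
\newcommand{\gothg}{\mathfrak{g}}
\newcommand{\gothh}{\mathfrak{h}}
\newcommand{\gothm}{\mathfrak{m}}
\newcommand{\gothn}{\mathfrak{n}}

\begin{document}
\title[A Short Proof of the Weyl-type Integration Formula]{A Short Proof of the Weyl-type Integration Formula for Isometric Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Magata's integration formula, which expresses integrals over a proper Riemannian $G$-manifold in terms of a minimal section. One fixed point argument yields the required decomposition of Killing fields together with the principal isotropy group. One triangular Jacobian then yields the integration formula, the isometry of $L^r$-spaces and the description of the weight by orbit volumes. The original theorem also asserts that the weight vanishes at every singular point. We show that this clause is false and determine the weight at all points.
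\end{abstract}
\maketitle

\section{Introduction and main results}

Weyl's integration formula reduces the integral of a class function on a compact connected Lie group to a weighted integral over a maximal torus. The torus meets all conjugacy classes, and does so orthogonally. Isometric actions admitting a submanifold of this kind are called \emph{polar}, and Weyl's formula extends to them; see \cite{AWY,GT,Mag06}.

Gorodski, Olmos and Tojeiro \cite{GOT} found a substitute for the torus that exists for non-polar actions as well. Let a Lie group $G$ act properly and isometrically on a Riemannian manifold $M$. A point is \textbf{regular} if its orbit is principal, \textbf{exceptional} if its orbit has maximal dimension without being principal, and \textbf{singular} otherwise. Write $\kh_x$ for the normal space of the orbit $G\cdot x$ at $x$. A subset $\Sigma\subseteq M$ is a \textbf{fat section} if
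\begin{enumerate}[label=(\Alph*)]
\item it is a connected, complete, totally geodesic, embedded submanifold;
\item $G\cdot\Sigma=M$;
\item $\kh_p\subseteq T_p\Sigma$ at each regular $p\in\Sigma$;
\item $g\cdot\Sigma=\Sigma$ whenever $g\in G$ maps a regular point of $\Sigma$ into $\Sigma$.
\end{enumerate}
A fat section of least possible dimension is a \textbf{minimal section}. We put
$$N=\{g\in G\mid g\cdot\Sigma=\Sigma\},\qquad H=\{g\in G\mid g|_\Sigma=\mathrm{id}\},\qquad W=N/H,$$
and denote the Lie algebras of $G,N,H$ by $\gothg,\gothn,\gothh$. Each $X\in\gothg$ induces a Killing field $x\mapsto X_x$. With $\nu_s\Sigma$ the normal space of $\Sigma$, let
$$\gothm=\{X\in\gothg\mid X_s\in\nu_s\Sigma\text{ for all }s\in\Sigma\}.$$

Magata's formula rests on the following result. Its first assertion is in \cite[Section 3.2]{GOT}, and the rest is \cite[Theorem 1]{Mag}.

\begin{theorem}\label{t:decomp}
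Let $\Sigma$ be a minimal section. Then $G_p=H$ for every regular $p\in\Sigma$, and
$$\gothg=\gothn+\gothm,\qquad\gothn\cap\gothm=\gothh,\qquad \Ad_n\gothm=\gothm\quad(n\in N).$$
Moreover $\dim\gothm/\gothh=\operatorname{codim}\Sigma$.
\end{theorem}

A Riemannian metric on $G/H$ is \textbf{adapted} if it is invariant under $G$ from the left and $W$ from the right, and $\gothn/\gothh$ is orthogonal to $\gothm/\gothh$. Given such a metric, define the \textbf{weight}
$$\delta(s)=\bigl|\det\bigl(\gothm/\gothh\to\nu_s\Sigma,\ X+\gothh\mapsto X_s\bigr)\bigr|,\qquad s\in\Sigma,$$
the determinant being taken in orthonormal bases. This function is called $\delta_{\mathcal E}$ in \cite{Mag}. Integrals and volumes always refer to the Riemannian measure of the manifold in question, which in dimension zero is the counting measure.

\begin{theorem}[Weyl's integration formula]\label{t:main}
Let $\Sigma$ be a minimal section and let $G/H$ carry an adapted metric. Give $W\subseteq G/H$ the induced metric and $G/N$ the quotient metric.
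\begin{enumerate}[label=\textup{(\roman*)}]
\item For $f\in L^1(M)$,
$$\int_M f(x)\,dx=\int_{G/N}\left(\int_\Sigma f(g\cdot s)\,\delta(s)\,ds\right)d(gN).$$
\item For $f\in L^1(M)^G$,
$$\int_M f(x)\,dx=\vol(G/N)\int_\Sigma f(s)\,\delta(s)\,ds.$$
If $L^1(M)^G\neq\{0\}$, then $\vol(G/N)<\infty$.
\item If $G/N$ is compact and $1\le r<\infty$, then
$$\Theta_r:L^r(M)^G\to L^r(\Sigma)^W,\qquad f\mapsto\bigl(\vol(G/N)\,\delta\bigr)^{1/r}f|_\Sigma,$$
is a surjective linear isometry.
\item Suppose $\vol(G/H)<\infty$ and let $s\in\Sigma$. Then $G\cdot s$, $W\cdot s$, $W$ and $G/N$ have finite volume, and
$$\delta(s)=\begin{cases}
0&\text{if }\dim G_s>\dim N_s,\\[1ex]
[G_s:N_s]\,\dfrac{\vol(G\cdot s)/\vol(G/H)}{\vol(W\cdot s)/\vol(W)}&\text{if }\dim G_s=\dim N_s.
\end{cases}$$
Regular and exceptional points belong to the second case, and for them $[G_s:N_s]=|G_s/H|/|W_s|$. For a polar action, the first case consists exactly of the singular points.
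\end{enumerate}
\end{theorem}

This is the main theorem of \cite{Mag} (Theorem 3 there), with one correction. Part (iv) of that theorem claims that $\delta(s)=0$ at every singular point, also for non-polar actions. Section \ref{s:example} gives a counterexample, and (iv) above states what holds at singular points. All other assertions of the theorem are proved as originally stated.

The only earlier proof we know is Magata's. It obtains the decomposition by showing that the common zeros of certain projected Killing fields form a smaller fat section, an idea which he takes from \cite[Section 5.4]{GOT}. To verify this, he introduces equivalence classes of points joined by broken geodesics, passes to their totally geodesic hulls, and applies two Jacobi field lemmas of \cite{GOT}. The integration formula then uses a weighted Fubini theorem for submersions. Part (iii) needs in addition an approximation argument and an extension theorem for invariant functions.

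We keep the idea of shrinking the section, and combine it with the classical reduction to the fixed set of a principal isotropy group (see \cite{GS} and \cite[Section 3.2]{GOT}). The simplification comes from attaching to each point of $\Sigma$ its isotropy group and the space of Killing fields normal to $\Sigma$ there. At regular points these objects have constant size, so inclusions between them are equalities. This observation and one differentiation replace the broken geodesics, the hulls and the Jacobi field lemmas. For Theorem \ref{t:main} we use ordinary change of variables, as in the classical and polar cases \cite[Section 3.14]{DK}, \cite{Mag06}. The same Jacobian, applied once to $\Sigma$ and once to a $W$-orbit, gives all four parts, and $\Theta_r$ is inverted by an explicit formula. No result on fat sections is assumed.

Theorem \ref{t:decomp} is proved in Section \ref{s:decomp} and Theorem \ref{t:main} in Section \ref{s:weyl}. Section \ref{s:example} contains the example.

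\section{Decomposition of Killing Fields}\label{s:decomp}

Manifolds and Lie groups are second countable. By (A) and (B) the orbit space is connected, so the principal orbit theorem applies. We use the following textbook facts; see \cite[Chapter 2]{DK} and \cite[Chapter II]{Kob}.

\begin{enumerate}[label=(F\arabic*)]
\item Isotropy groups are compact and orbits are closed submanifolds. The regular points form a nonempty open set $M^\reg$. If $p$ is regular, then $G_p$ acts trivially on $\kh_p$, and every isotropy group contains a conjugate of $G_p$. Hence $G_x\subseteq G_p$ implies that $G_x=G_p$ and that $x$ is regular, because a compact Lie group is not isomorphic to a proper closed subgroup.
\item For all sufficiently short $v\in\kh_x$, the isotropy group of $\exp_x v$ is the stabilizer of $v$ in $G_x$ (slice theorem). A geodesic orthogonal to one orbit is orthogonal to all orbits it meets.
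\item Each component of the common fixed set of a family of isometries is a closed totally geodesic submanifold. Killing fields on a complete manifold have complete flows.
\item If $X$ is a Killing field and $\Sigma$ is totally geodesic, then the tangential part $X^\top$ of $X|_\Sigma$ is a Killing field of $\Sigma$. Indeed, $\langle\nabla_vX^\top,w\rangle=\langle\nabla_vX,w\rangle$ for $v,w$ tangent to $\Sigma$.
\end{enumerate}

In the next two lemmas $\Sigma$ is any fat section and $p$ is any point of $\Sigma^\reg=\Sigma\cap M^\reg$. Note that (C) is equivalent to $\nu_p\Sigma\subseteq T_p(G\cdot p)$.

\begin{lemma}\label{l:normalizer}
The subgroup $N$ is closed and contains $G_p$. Its Lie algebra is $\gothn=\{X\in\gothg\mid X_p\in T_p\Sigma\}$, and $T_p\Sigma$ is the orthogonal sum of $T_p(N\cdot p)$ and $\kh_p$.
\end{lemma}

\begin{proof}
By (D), $N$ is the preimage of $\Sigma$ under $g\mapsto g\cdot p$. By (C), this map is transverse to $\Sigma$. So $N$ is an embedded subgroup, hence closed, and has the stated Lie algebra. It follows that $T_p(N\cdot p)=T_p(G\cdot p)\cap T_p\Sigma$, and (C) gives the last claim.
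\end{proof}

\begin{lemma}\label{l:null}
We have $\Sigma=N\cdot\exp_p(\kh_p)$, and $\Sigma\setminus\Sigma^\reg$ has measure zero in $\Sigma$.
\end{lemma}

\begin{proof}
By (A) and (C), $\exp_p(\kh_p)\subseteq\Sigma$. Given $s\in\Sigma$, take a shortest geodesic of $\Sigma$ from the closed submanifold $N\cdot p$ to $s$, and move it by an element of $N$ so that it starts at $p$. Its initial vector is orthogonal to $N\cdot p$, hence lies in $\kh_p$ by Lemma \ref{l:normalizer}. This proves the first claim.

For the second we argue as in \cite[Lemma 5.1]{GOT}. Let $\gamma(t)=\exp_p(tv)$ with $v\in\kh_p$, and fix $t_0$. For $t\neq t_0$ close to $t_0$, the group $G_{\gamma(t)}$ fixes $\gamma(t_0)$ and $\gamma'(t_0)$ by (F2). It therefore fixes $p$, and $\gamma(t)$ is regular by (F1). Thus the closed set $E=\{v\in\kh_p\mid\exp_pv\notin M^\reg\}$ meets each line through $0$ in a discrete set, and so is null in $\kh_p$. Now $\Sigma\setminus\Sigma^\reg$ is the image of $N/G_p\times E$ under the smooth map
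$$N/G_p\times\kh_p\to\Sigma,\qquad(nG_p,v)\mapsto n\cdot\exp_pv.$$
Source and target have equal dimension by Lemma \ref{l:normalizer}, so this image is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:decomp}]
For $x\in\Sigma$ put $\gothm_x=\{X\in\gothg\mid X_x\in\nu_x\Sigma\}$. Then
\begin{equation}\label{e:equiv}
G_{n\cdot x}=nG_xn^{-1},\qquad\gothm_{n\cdot x}=\Ad_n\gothm_x\qquad(n\in N).
\end{equation}
At regular points, (C) gives $\dim\gothm_x=\dim G_x+\operatorname{codim}\Sigma$, which does not depend on $x$. Fix $p\in\Sigma^\reg$ and let
$$F=\{x\in\Sigma\mid G_p\subseteq G_x\text{ and }\gothm_p\subseteq\gothm_x\}.$$
By (F1) and the dimension count,
\begin{equation}\label{e:equal}
G_q=G_p\quad\text{and}\quad\gothm_q=\gothm_p\qquad\text{for all regular }q\in F.
\end{equation}
We claim that the component $\Sigma'$ of $F$ containing $p$ is a fat section.

\emph{Property \textup{(A)}.} The set $F$ is the common fixed set of a family of isometries of $\Sigma$, namely the elements of $G_p\subseteq N$ and the flows of the Killing fields $X^\top$ with $X\in\gothm_p$. So (F3) applies.

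\emph{Properties \textup{(B)} and \textup{(C)}.} Let $q\in\Sigma'$ be regular and $v\in\kh_q$. We show that all these isometries fix $v$. The group $G_p=G_q$ does so by (F1). Let $X\in\gothm_p$. Extend $v$ near $q$ to a vector field $V$ on $\Sigma$ orthogonal to the $G$-orbits; this is possible because, by (C), the spaces $\kh_x$ form a subbundle of $T\Sigma^\reg$. Then $\langle X^\top,V\rangle=\langle X,V\rangle=0$ identically, and $X^\top_q=0$. Differentiating at $q$ and using the Killing equation gives
$$0=\langle\nabla_wX^\top,v\rangle=-\langle\nabla_vX^\top,w\rangle\qquad\text{for all }w\in T_q\Sigma.$$
So $\nabla_vX^\top=0$, and the flow of $X^\top$ fixes $v$. Consequently $\exp_q(\kh_q)\subseteq\Sigma'$. This gives (C), and by Lemma \ref{l:null} it gives (B).

\emph{Property \textup{(D)}.} Let $q$ and $g\cdot q$ be regular points of $\Sigma'$. Then $g\in N$. By \eqref{e:equiv} and \eqref{e:equal}, $gG_pg^{-1}=G_p$ and $\Ad_g\gothm_p=\gothm_p$. Hence $g\cdot F=F$, again by \eqref{e:equiv}. So $g$ maps the component of $q$ onto that of $g\cdot q$, that is, $g\cdot\Sigma'=\Sigma'$.

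By minimality $\dim\Sigma'=\dim\Sigma$. Thus $\Sigma'$ is open and closed in $\Sigma$, and $F=\Sigma$. This says that $G_p=H$ and $\gothm_p=\gothm$. The evaluation map $X\mapsto X_p$ therefore has kernel $\gothh$, and $\gothn$ and $\gothm$ are the preimages of $T_p\Sigma$ and $\nu_p\Sigma$. Since its image contains $\nu_p\Sigma$, we obtain $\gothg=\gothn+\gothm$, $\gothn\cap\gothm=\gothh$ and an isomorphism $\gothm/\gothh\to\nu_p\Sigma$. The invariance of $\gothm$ follows from \eqref{e:equiv}.
\end{proof}

\section{Weyl's Integration Formula}\label{s:weyl}

We now make the assumptions of Theorem \ref{t:main}. The quotient metric on $G/N$ is $G$-invariant, and adaptedness says that the $N$-equivariant map $\gothm/\gothh\to\gothg/\gothn=T_{eN}(G/N)$ is an isometry. So $N$ acts isometrically on $\gothm/\gothh$, and the continuous function $\delta$ is $N$-invariant. Furthermore
\begin{equation}\label{e:zero}
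\delta(s)=0\quad\Longleftrightarrow\quad\gothg_s\not\subseteq\gothn,
\end{equation}
where $\gothg_s$ is the Lie algebra of $G_s$. Indeed, if $Z\in\gothn$ and $X\in\gothm$, then $Z_s\perp X_s$, so $Z+X$ vanishes at $s$ only if both summands do. Thus $\gothg_s\not\subseteq\gothn$ exactly when some $X\in\gothm\setminus\gothh$ vanishes at $s$. At regular and exceptional points $\gothg_s=\gothh$, so $\delta$ is positive there.

By the Jacobian of a smooth map $\Phi$ between Riemannian manifolds we mean $\sqrt{\det(d\Phi^*d\Phi)}$.

\begin{lemma}\label{l:jacobian}
Let $\sigma:U\to G$ be a smooth local section of $G\to G/N$, and let $S\subseteq\Sigma$ be an $N$-invariant submanifold. Then
$$\Phi:U\times S\to M,\qquad(u,s)\mapsto\sigma(u)\cdot s,$$
has Jacobian $\delta(s)$ at $(u,s)$.
\end{lemma}

\begin{proof}
Since $G$ acts isometrically on $G/N$ and on $M$, we may translate by $\sigma(u)^{-1}$ and assume $u=eN$, $\sigma(u)=e$. For $X\in\gothm$ we have $d\sigma(X+\gothn)=X+Z$ with $Z\in\gothn$. Hence, for $w\in T_sS$,
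$$d\Phi(X+\gothn,w)=X_s+(Z_s+w)\in\nu_s\Sigma\oplus T_sS.$$
As a map between the orthogonal sums $\gothm/\gothh\oplus T_sS$ and $\nu_s\Sigma\oplus T_sS$, this is block triangular. Its diagonal blocks are $X+\gothh\mapsto X_s$ and the identity.
\end{proof}

Invariant elements of $L^r(M)$ and $L^r(\Sigma)$ will be represented by invariant Borel functions, so that restriction to $\Sigma$ makes sense. Such representatives always exist: replace $f(x)$ by the essential value of $g\mapsto f(g\cdot x)$ if this function is essentially constant, and by $0$ otherwise (cf.\ \cite[Proposition B.5]{Z}).

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose countably many smooth local sections $\sigma_j:U_j\to G$ and Borel sets $B_j\subseteq U_j$ that partition $G/N$. Put $\Phi_j(u,s)=\sigma_j(u)\cdot s$.

(i) By (B) and (D), a regular point lies in $g\cdot\Sigma$ for exactly one coset $gN$. So each $\Phi_j$ is injective on $U_j\times\Sigma^\reg$, and the sets $\Phi_j(B_j\times\Sigma^\reg)$ partition $M^\reg$. As $\dim(U_j\times\Sigma)=\dim M$ and $\delta>0$ on $\Sigma^\reg$, Lemma \ref{l:jacobian} shows that $\Phi_j$ maps $U_j\times\Sigma^\reg$ diffeomorphically onto an open set. By Lemma \ref{l:null}, the set $\Sigma\setminus\Sigma^\reg$ is null, and hence so is
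$$M\setminus M^\reg=\bigcup_j\Phi_j\bigl(U_j\times(\Sigma\setminus\Sigma^\reg)\bigr).$$
For a Borel function $f\ge0$, change of variables and Tonelli's theorem now give
\begin{equation}\label{e:weyl}
\begin{aligned}
\int_Mf(x)\,dx&=\sum_j\int_{B_j}\int_\Sigma f(\sigma_j(u)\cdot s)\,\delta(s)\,ds\,du\\
&=\int_{G/N}\int_\Sigma f(g\cdot s)\,\delta(s)\,ds\,d(gN).
\end{aligned}
\end{equation}
Here the inner integral depends only on $gN$, because $N$ preserves $\delta(s)\,ds$. The case $f\in L^1(M)$ follows by linearity.

(ii) For invariant $f$ the inner integral in \eqref{e:weyl} is constant, which gives the formula. If $f\neq0$ in $L^1(M)^G$, then
$$0<\vol(G/N)\int_\Sigma|f(s)|\,\delta(s)\,ds<\infty,$$
so $\vol(G/N)$ is finite. (If $\vol(G/N)=\infty$, the formula is read with $\infty\cdot0=0$.)

(iii) Applying \eqref{e:weyl} to $|f|^r$ shows that $\Theta_r$ is a well-defined linear isometry. Given an invariant Borel function $h\in L^r(\Sigma)^W$, define
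$$f(g\cdot s)=\bigl(\vol(G/N)\,\delta(s)\bigr)^{-1/r}h(s)\qquad(g\in G,\ s\in\Sigma^\reg),$$
and $f=0$ outside $M^\reg$. This is consistent by (D), since $h$ and $\delta$ are $N$-invariant. The function $f$ is $G$-invariant, and it is Borel because each $f\circ\Phi_j$ is. By \eqref{e:weyl} and Lemma \ref{l:null}, $\|f\|_r=\|h\|_r$ and $\Theta_rf=h$.

(iv) A noncompact homogeneous Riemannian manifold contains infinitely many disjoint isometric balls. So $G/H$ is compact. Hence so are its closed submanifold $W$ and the continuous images $G/N$, $G\cdot s$ and $W\cdot s$, and all of them have finite volume.

If $\dim G_s>\dim N_s$, then $\delta(s)=0$ by \eqref{e:zero}. Otherwise $\delta(s)>0$, and $N_s$ is open in the compact group $G_s$. Apply Lemma \ref{l:jacobian} to $S=N\cdot s=W\cdot s$. The maps $\Phi_j:U_j\times S\to G\cdot s$ are then local diffeomorphisms with constant Jacobian $\delta(s)$, both sides having dimension $\dim G-\dim G_s$. A point $g\cdot s$ lies in $g'\cdot S$ exactly when $g'N\subseteq gG_sN$, and there are $[G_s:N_s]$ such cosets. So the sets $B_j\times S$ together cover each point of $G\cdot s$ exactly $[G_s:N_s]$ times, and change of variables gives
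$$\delta(s)\,\vol(G/N)\,\vol(W\cdot s)=[G_s:N_s]\,\vol(G\cdot s).$$
Since $G/H\to G/N$ is a Riemannian submersion whose fibres are isometric to $W$, we have $\vol(G/N)=\vol(G/H)/\vol(W)$. This proves the formula.

If $s$ is regular or exceptional, then $\gothg_s=\gothh$. So $G_s/H$ and $W_s=N_s/H$ are finite, and $[G_s:N_s]=|G_s/H|/|W_s|$. Finally, for a polar action $T_p\Sigma=\kh_p$ at regular points, so $\gothn=\gothh$ by Lemma \ref{l:normalizer}. Then $\dim G_s>\dim N_s=\dim H$ says precisely that $s$ is singular.
\end{proof}

\begin{remark}
In (i)--(iii), minimality serves only to describe the weight in terms of $\gothm$. The same proof works for any fat section for which $G/N$ has a $G$-invariant metric. One takes for $\delta(s)$ the absolute determinant of the map $\gothg/\gothn\to\nu_s\Sigma$ that sends $X+\gothn$ to the normal part of $X_s$. This map is invertible at regular points by Lemma \ref{l:normalizer}, and it is again the nontrivial diagonal block of $d\Phi$ for $S=\Sigma^\reg$.
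\end{remark}

\section{A Singular Point of Positive Weight}\label{s:example}

Let $G=S^1\times S^1$ act on $M=\C^2\times\C$ by $(a,b)\cdot(z,w)=(az,bw)$. The regular points are those with $z\neq0$ and $w\neq0$, and their orbits have codimension $4$. The subspace $\Sigma=\C^2\times\R$ satisfies (A)--(D), with $N=S^1\times\{\pm1\}$ and trivial $H$.

This fat section is minimal. A smaller one would be a $4$-dimensional affine subspace orthogonal to the principal orbits. After applying an element of $G$ it would pass through $p=((1,0),1)$, and so would equal $p+\kh_p=(\R\times\C)\times\R$. But this subspace contains the regular point $((1,1),1)$, where it is not orthogonal to the orbit direction $((i,i),0)$.

Here $\gothn$ and $\gothm$ are the Lie algebras of the first and the second circle. The standard product metric on $G$ is therefore adapted, and
$$\delta(z,t)=|t|\qquad\text{for }(z,t)\in\C^2\times\R.$$
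The point $s=(0,1)$ has isotropy group $S^1\times\{1\}$, so it is singular, and yet $\delta(s)=1$. This disproves the clause on singular points in \cite[Theorem 3(iv)]{Mag}, which is repeated in \cite[Proposition 4]{Mag}. The value agrees with Theorem \ref{t:main}(iv): we have $G_s=N_s$, $\vol(G\cdot s)=2\pi$, $\vol(G/H)=4\pi^2$, $\vol(W\cdot s)=2$ and $\vol(W)=4\pi$.

\end{document}
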